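\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumerate,framed}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\newtheorem{alg}{Algorithm}
\newtheorem{dfn}[lem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\ee}{\mathsf{E}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\ns}{n_\star}
\newcommand{\eps}{\epsilon}
\newcommand{\Ind}[1]{\mathbf{1}\{#1\}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator*{\avg}{avg}

\title{The sample complexity of completing random tensors of growing rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tensor of order $k$, dimension $d$ and rank $r$ has about $rd$ parameters, but general-purpose efficient algorithms need about $rd^{k/2}$ uniformly sampled entries to complete it. Montanari and Sun suggested that this sample size is optimal in polynomial time. We study the question for random tensors whose factors have independent entries with a common subgaussian law, at every order $k\ge3$ and every rank $r=d^\alpha$.

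We determine the exponent of the number of noisy entries that low-degree polynomial estimators need. The threshold is $rd^{k/2}$ if the law is symmetric about zero. For every other law it has an upper bound that does not depend on the order. When $r\le d^{2/3}$, it is $rd$ if the law has non-zero mean, and $\min\{r^2d,rd^{k/2}\}$ if the law is centered but asymmetric. At larger ranks it passes through a second power law, and then climbs a staircase in the overcomplete range. Above the threshold we give a polynomial-time algorithm with vanishing error. Below it we prove that all polynomials of degree $d^\delta$ fail.
\end{abstract}

\section{Introduction}

Tensor completion asks for the missing entries of a low-rank array with $k\ge3$ indices, given a random sample of its entries. For matrices, efficient algorithms succeed once the sample size slightly exceeds the number of parameters. For tensors the two quantities appear to be far apart, and a basic problem is to find out how many entries an efficient algorithm really needs.

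We consider this problem for the random tensor
\begin{equation}\label{e:model}
\bT=\frac1{\sqrt r}\sum_{s\le r}a_s^{\otimes k},
\end{equation}
where the vectors $a_s\in\R^d$ have independent entries with a common law $\nu$. The rank is $r=d^\alpha$, and it may exceed the dimension. We reveal about $n$ entries at random, possibly with noise. This paper finds the critical value of $n$ as a function of $k$, $\alpha$ and $\nu$.

\subsection{Related work}

\subsubsection*{Algorithms at the scale $d^{k/2}$}
Barak and Moitra \cite{BM} used the sum-of-squares hierarchy to complete third-order tensors from about $rd^{3/2}$ entries, and related this bound to the refutation of random formulas. Montanari and Sun \cite{MS} reached $rd^{k/2}$ by spectral methods, for every order, under a condition on the rank of an unfolding. For random third-order tensors with symmetrically distributed components they covered all ranks $r\ll d^{3/2}$. They suggested that $rd^{k/2}$ is optimal for polynomial-time methods. Later work obtained exact recovery \cite{PS,XY,KP}, faster algorithms \cite{CLPC,LM}, and weak recovery without logarithmic factors \cite{SZ}. All these results need at least $d^{k/2}$ entries. Without a limit on computation, a number of entries linear in $d$ suffices at bounded rank \cite{GPY}.

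\subsubsection*{Below the scale $d^{k/2}$}
Yu and Xi \cite{YX} showed that $d^{1+\eps}$ entries suffice for a tensor of small rank if one is given, for each mode, a vector that is not orthogonal to any factor. This is the closest earlier algorithmic result: for factors with non-zero mean, the all-ones vector plays that role. Other side information is used in \cite{LN}. In the rank-one spiked tensor model, a prior with non-zero mean is known to help message passing \cite{LMLKZ}. Completion at growing rank is analyzed with the methods of statistical physics in \cite{CNYOY}. We know of no earlier work that identifies the dependence on the rank below $rd^{k/2}$, or that passes this scale for centered factors of growing rank without side information.

\subsubsection*{Low-degree polynomials}
Lower bounds against polynomial estimators are a standard form of evidence for computational hardness. Schramm and Wein \cite{SW} introduced the cumulant method for such bounds, and Sohn and Wein \cite{SoW} developed a more general method of dual certificates; see also \cite{FS}. For fully observed tensors, Wein \cite{W} showed that low-degree decomposition fails when $r\gg d^{k/2}$, by solving a triangular system in which the other components act as noise. Related testing problems are treated in \cite{KMW,DK}, and subexponential algorithms in \cite{JMX}.

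\subsection{Main contributions}

Let $\mu$ be the mean of $\nu$, and set
\begin{equation}\label{e:Phi}
\Phi=\begin{cases}
d & \alpha\le 2/3,\\
r^{3/2} & 2/3\le\alpha\le1,\\
d^{\lceil2\alpha\rceil/2} & \alpha>1.
\end{cases}
\end{equation}
For $\alpha\le k/2$ define
\begin{equation}\label{e:nstar}
\ns=\begin{cases}
r\,\Phi & \text{if $\mu\ne0$,}\\
\min\{r^2\Phi,\ rd^{k/2}\} & \text{if $\mu=0$ and $\nu$ is not symmetric,}\\
rd^{k/2} & \text{if $\nu$ is symmetric.}
\end{cases}
\end{equation}
There is one exception: if $k=4$, $\mu=0$ and $\nu$ has a non-zero third moment, then $\ns=\min\{r^2d,rd^2\}$. For $\alpha>k/2$ we put $\ns=d^k$. We show that $\ns$ is the threshold, up to a factor $d^\eps$.

\subsubsection*{An algorithm above the threshold}
For $\alpha<k/2$, away from the jumps of $\Phi$, a polynomial-time algorithm has vanishing error when $n\ge\ns d^\eps$ (Theorem~\ref{t:upper}). In particular, factors with non-zero mean, such as nonnegative ones, can be handled at almost the number of parameters for all $r\le d^{2/3}$. For any asymmetric law, the required sample size has an upper bound that does not depend on $k$, even in the overcomplete range. As an example, take $k=6$ and $r=d^{1/2}$. The three lines of \eqref{e:nstar} give $d^{3/2}$, $d^2$ and $d^{7/2}$.

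\subsubsection*{A matching lower bound}
When $n\le\ns d^{-\eps}$ and the entries carry noise of any fixed positive variance, no polynomial of degree $d^\delta$ has vanishing error (Theorem~\ref{t:lower}). This holds for every order, rank and law. For centered laws such polynomials are asymptotically no better than the zero estimator. Thus the sample size suggested in \cite{MS} is the low-degree threshold for symmetric laws at all orders and all ranks up to $d^{k/2}$.

\smallskip
Here is a heuristic for \eqref{e:nstar}. If $\mu\ne0$, averaging over $k-j$ indices gives a tensor of order $j$ with the same components, and each component has signal-to-noise ratio $n/r$. If $\mu=0$, one squares the entries before averaging. The components become the entrywise squares of the $a_s$, and the ratio drops to $n/r^2$. The squares are informative about the signs exactly when $\nu$ is asymmetric. The case $j=2$ requires a ratio above $d$. It reveals only the span of the components, which reduces the dimension to $\Delta=\min\{r,d\}$. Separating the components then takes an order $j\ge3$ for which $\Delta^{j/2}$ lies between $r$ and the signal-to-noise ratio.

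\subsection{Organization of the paper}
Section~\ref{s:prelim} sets up the model. Section~\ref{s:alg} gives the algorithm and its guarantee, and Section~\ref{s:lower} gives the lower bound. Appendix~\ref{a:tools} collects standard facts. The two theorems are proved in Appendices~\ref{a:upper} and~\ref{a:lower}.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation and terminology}
The parameters $k,\alpha,\nu,\sigma,\eps$ are fixed and $d\to\infty$. We assume $\eps\le1$ and ignore integer parts. Positive constants $C,c$ may depend on the fixed parameters, and $x\lesssim y$ means $x\le Cy$. We write $\|X\|_t$ for the $L^t$ norm of a random variable, and $\delta_i$ for the $i$-th standard basis vector.

An \emph{entry} is a $k$-element subset of $[d]$; positions with repeated indices are neither observed nor estimated. We write $a_{is}$ for the $i$-th coordinate of $a_s$. We call $s$ a \emph{label}, and $(a_{is})_{s\le r}$ the $i$-th \emph{row}.

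\subsection{Random tensor model}

\begin{ass}\label{ass}
The $a_{is}$ are independent with law $\nu$. A variable $a\sim\nu$ is subgaussian, with $\E a^2=1$ and $\mu=\E a\in(-1,1)$. The rank is $r=d^\alpha$ with $\alpha>0$, and
\[
T_e=r^{-1/2}\sum_{s\le r}\prod_{i\in e}a_{is}.
\]
Each entry belongs to the revealed set $\ee$ independently with probability $p=n/\binom dk$. We observe $\ee$ and $Y_e=T_e+\sigma Z_e$ for $e\in\ee$, where the $Z_e$ are standard gaussian. The factors, the set $\ee$ and the $Z_e$ are all independent.
\end{ass}

Each $T_e$ has mean $\sqrt r\mu^k$ and variance $1-\mu^{2k}$. A subgaussian law is determined by its moments. Hence, if $\nu$ is centered and asymmetric, there is a smallest $q\ge1$ with $\E a^{2q+1}\ne0$. In this case also $\Var(a^2)>0$.

A \emph{polynomial estimator of degree $D$} is a polynomial of degree at most $D$ in $(Y_e)_{e\in\ee}$, whose coefficients may depend on $\ee$ in any way.

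\section{Tensor completion via networks}\label{s:alg}

The algorithm contracts copies of the observed tensor, and of its entrywise square, along a fixed network. Estimators built from subgraph counts or tensor networks appear in \cite{HS,MW,W,KMW}. Transforming the observations before taking moments is familiar from single-index models \cite{MM}. The sums with roots of unity below come from Good's formula for cumulants \cite{Good}.

\subsection{Completion algorithm}

\begin{dfn}
A \emph{network} is a finite set of \emph{nodes}. Each node $f$ has a \emph{power} $m_f\in\{1,2\}$ and $k$ \emph{slots}. Exactly $k$ slots of the network are \emph{root slots}. Every other slot is either a \emph{leaf} or belongs to one \emph{wire}. A wire is a set of $w\ge2$ slots of distinct nodes.
\end{dfn}

The algorithm estimates $\bT(y_1,\dots,y_k)=r^{-1/2}\sum_s\prod_\ell\langle y_\ell,a_s\rangle$. Here the $y_\ell$ have disjoint supports, and each has the form $\delta_i$ or $\delta_i-\delta_{i'}$.

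\begin{alg}\label{alg}
\begin{framed}
\noindent\textbf{Completion via a network.} Input: $\ee$, $(Y_e)$, a network, $y_1,\dots,y_k$.
\begin{enumerate}[1.]
\item \emph{Entrywise transformation.} Form the symmetric $k$-linear forms on $\C^d$ with entries
\[
\bY^{(1)}_e=\frac{\sqrt r}{p}\Ind{e\in\ee}\,(Y_e-\sqrt r\mu^k),\qquad
\bY^{(2)}_e=\frac rp\Ind{e\in\ee}\,Y_e^2 .
\]
\item \emph{Splitting.} Divide the indices outside the supports of the $y_\ell$ into equal pools, one for each leaf and each wire. Cut the pool of a wire with $w$ slots into disjoint $w$-tuples.
\item \emph{Contraction.} A \emph{placement} chooses an index $i$ for each leaf and a tuple $(i_1,\dots,i_w)$ for each wire, from their pools. The leaf receives the vector $\delta_i$. Each slot of the wire receives $\sum_{\ell\le w}\omega^\ell\delta_{i_\ell}$, where $\omega=\exp(2\pi\sqrt{-1}/w)$. The root slots receive $y_1,\dots,y_k$. Let $M_f$ be $\bY^{(m_f)}$ evaluated on the vectors in the slots of $f$.
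\item \emph{Averaging.} Let $F$ be the average of $\prod_fM_f$ over all placements. Return the real part of $F/(c_0\sqrt r)$.
\end{enumerate}
\end{framed}
\end{alg}

The constant $c_0$ is a product of one factor for each leaf and each wire. A leaf contributes $\E a^{m_f}$. Our networks have three kinds of wires, with powers $(1,1)$, $(2,2)$, and $(1,2,\dots,2)$ with $q$ twos. They contribute $2\Var(a)$, $2\Var(a^2)$ and $(q+1)\E a^{2q+1}$, respectively.

If $\mu=0$, we estimate an entry $o=\{i_1,\dots,i_k\}$ by taking $y_\ell=\delta_{i_\ell}$. If $\mu\ne0$, we take a disjoint tuple $o'=(i_1',\dots,i_k')$ and apply Algorithm~\ref{alg} to each term of
\begin{equation}\label{e:telescope}
T_o-T_{o'}=\sum_{\ell\le k}\bT(\delta_{i_1'},\dots,\delta_{i'_{\ell-1}},\ \delta_{i_\ell}-\delta_{i'_\ell},\ \delta_{i_{\ell+1}},\dots,\delta_{i_k}).
\end{equation}
We then average over $o'$ and add $\sqrt r\mu^k$. In both cases, call the result $\widehat T_o$.

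\subsection{Choice of network}\label{s:networks}

We start from a connected simple graph $H$, given by Lemma~\ref{l:graph}. Its vertices have degree $j$, except for $j\lceil K/j\rceil$ \emph{ports} of degree $j-1$. Each vertex becomes a \emph{core node} of power $m$, and each port has one additional \emph{outer slot}. We take $K=k$ if $m=1$, and $K=k(k-1)q$ if $m=2$.

In a \emph{plain} network, each edge of $H$ becomes a wire. In a \emph{subdivided} network, each edge becomes a path of $L=\lceil1/\eps\rceil$ \emph{path nodes} of power $m'$, joined by $L+1$ wires.

If $m=1$, then $k$ of the outer slots are the root slots. If $m=2$, we add $k$ \emph{terminals} of power one. Each terminal has one root slot, and each of its other $k-1$ slots forms a wire with $q$ outer slots. All remaining slots are leaves. The parameters are as follows.

\begin{center}
\begin{tabular}{llllll}
law & rank & $j$ & $m$ & edges & sample size\\\hline
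any & $\alpha<k/2$ & $k$ & $1$ & plain & $rd^{k/2}$\\
$\mu\ne0$ & $\alpha\le1$ & $3$ & $1$ & subdivided, $m'=1$ & $r\Phi$\\
$\mu\ne0$ & $1<\alpha<k/2$ & $\lceil2\alpha\rceil$ & $1$ & plain & $r\Phi$\\
centered, asymmetric & $\alpha\le1$ & $3$ & $2$ & subdivided, $m'=2$ & $r^2\Phi$\\
centered, asymmetric & $\alpha>1$, $k\ge2j$ & $\lceil2\alpha\rceil$ & $2$ & plain & $r^2\Phi$\\
centered, $k=4$, $q=1$ & $\alpha\le1$ & $4$ & $1$ & subdivided, $m'=2$ & $r^2d$
\end{tabular}
\end{center}

We use a row whose last column equals $\ns$. The condition $k\ge2j$ in the fifth row holds whenever $r^2\Phi<rd^{k/2}$. Nodes of power two occur only if $\mu=0$, and nodes of power one have leaves only if $\mu\ne0$. Hence $c_0\ne0$.

\begin{thm}\label{t:upper}
Suppose Assumption~\ref{ass} holds with $k\ge3$, $\sigma\ge0$, $\alpha<k/2$ and $2\alpha\notin\{3,4,\dots\}$. If $n\ge\ns d^\eps$, then $\widehat T_o$ is a polynomial estimator of bounded degree, it can be computed in $d^{C}$ operations, and
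\[
\E(\widehat T_o-T_o)^2\lesssim d^{-c}\qquad\text{for every entry }o.
\]
If $n\ge rd^{k/2+\eps}$, the same conclusion holds for all $\alpha<k/2$.
\end{thm}

The exponent $C$ is large and grows as $\eps$ decreases. The theorem locates the polynomial-time threshold, and it is not meant as a practical method.

\section{Lower bound for polynomial estimators}\label{s:lower}

\begin{thm}\label{t:lower}
Suppose Assumption~\ref{ass} holds with $k\ge3$, $\sigma>0$ and $\alpha>0$. For each $\eps>0$ there is $\delta>0$ such that the following holds for large $d$. If $n\le\ns d^{-\eps}$, then every polynomial estimator $\widehat T$ of degree $d^\delta$ satisfies
\[
\E(\widehat T-T_o)^2\ge(1-\mu^2)^k-d^{-\delta}\qquad\text{for every entry }o.
\]
\end{thm}

The quantity $(1-\mu^2)^k$ is the variance of the part of $T_o$ that involves all $k$ indices jointly. For centered laws it is the full variance. The error then drops from $1-o(1)$ to $o(1)$ at $\ns$.

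Theorem~\ref{t:lower} is unconditional, but it concerns polynomial estimators, and it is only evidence about general efficient algorithms. We use the noise in the proof. Without noise, algebraic methods can behave differently; for example, Gaussian elimination completes a rank-one sign tensor from very few entries \cite{SZ}.

For symmetric laws the proof is the cumulant method of \cite{SW}, applied after revealing the magnitudes $|a_{is}|$. For other laws the sum of squared cumulants is too large. The reason is that averages of low order can be estimated accurately. They are hard to exploit because of interference between components, which that sum does not see.

We therefore build a dual certificate in the sense of \cite{W,SoW}. We tilt the distribution by a formal external field, and expand the target in the field together with the \emph{tilted} low-order correlations. This is a skeleton expansion, an idea from statistical physics \cite{DM,Plefka,GY}. The reducible diagrams cancel, and a power count bounds the rest.

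\appendix

\section{Standard facts}\label{a:tools}

\subsection*{Moments}
Let $\xi_s$ be a fixed centered polynomial in boundedly many variables with label $s$. Let $\xi_{st}$ be a fixed polynomial in boundedly many variables with labels $s$ and $t$, centered in each label given the other. For each fixed even $u$,
\begin{equation}\label{e:rosenthal}
\Big\|\sum_s\xi_s\Big\|_u\lesssim r^{1/2},\qquad \Big\|\sum_{s\ne t}\xi_{st}\Big\|_u\lesssim r.
\end{equation}
Indeed, in the expansion of the $u$-th moment, a term vanishes unless each of its labels occurs at least twice. In particular $T_e-\E T_e$ has bounded moments.

\subsection*{Cumulants}
The joint cumulant is the multilinear expression
\begin{equation}\label{e:cumulant}
\kappa(X_1,\dots,X_\ell)=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{B\in\pi}\E\prod_{i\in B}X_i,
\end{equation}
where $\pi$ ranges over the partitions of $[\ell]$. Let the $X_i$ be functions of independent variables $a_1,a_2,\dots$. We use the following facts.
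\begin{enumerate}[(K1)]
\item The cumulant vanishes if its arguments split into two non-empty independent families.
\item If only one argument depends on $a_v$, it may be replaced by its average over $a_v$. In particular the cumulant vanishes if that argument is centered in $a_v$.
\item If exactly two arguments depend on $a_v$, and both are centered in $a_v$, they may be replaced by their product. (Partitions that separate them contribute zero to \eqref{e:cumulant}.)
\item If each argument is a product of boundedly many factors from a fixed finite set of polynomials, evaluated at subgaussian variables of law $\nu$, then $|\kappa|\le(C\ell)^{C\ell}$. This follows from \eqref{e:cumulant} and H\"older's inequality.
\end{enumerate}

\subsection*{Expanders}
For each $j\ge3$ there is $h>0$ with the following property. For every $g$ there are arbitrarily large $j$-regular graphs of girth greater than $g$, in which every set $S$ of at most half the vertices has at least $h|S|$ boundary edges. A random regular graph has this expansion with probability tending to one \cite{B88}, and has this girth with probability bounded away from zero \cite{B80}.

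\section{Tensor completion via networks: proofs}\label{a:upper}

Fix a row of the table in Section~\ref{s:networks}, and let $n$ be at least $d^\eps$ times its last column. Put $\Delta=d$ for a plain network and $\Delta=r$ for a subdivided one. Inspection of the table gives, for some $c\in(0,\eps]$,
\begin{equation}\label{e:cond}
r\le\Delta^{j/2-c},\qquad n\ge d^\eps r^m\Delta^{j/2},\qquad n\ge d^{1+\eps}r^m .
\end{equation}
For a subdivided network we also have $r\le d$ and $n\ge d^{1+\eps}r^{m'}$. We assume that $\mu=0$ or that one of the $y_\ell$ is a difference, as is the case whenever we call Algorithm~\ref{alg}.

\subsection{Second moment}

Let $U$ be a set of wires and leaves. A node is \emph{exposed} if all its wires and leaves lie in $U$. The \emph{clusters} are the connected components of the other nodes, joined by the wires outside $U$. Let $\ell_f$ be the number of leaves of $f$, and put
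\[
\Gamma(U)=d^{-\#\{\text{wires in }U\}}\ r^{\#\{\text{clusters}\}}\prod_{f\text{ exposed}}\frac{r^{m_f}d^{k-\ell_f}}{n}.
\]

\begin{lem}\label{l:second}
We have $\E|F-c_0\sqrt r\,\bT(y_1,\dots,y_k)|^2\lesssim r/d+\max_U\Gamma(U)$, where $U$ ranges over the sets that contain a wire.
\end{lem}

\begin{proof}
Take two independent uniform placements, and let $U$ be the set of wires and leaves on which they agree. A given $U$ has probability $\lesssim d^{-|U|}$.

Each node has at least two wires, and two nodes share at most one. So distinct nodes never use the same entry. The two products $\prod_fM_f$ therefore share only the following variables: the rows in the supports of the $y_\ell$, the rows placed on $U$, and the indicators and noise of the entries used by exposed nodes. Let $G_U$ be the conditional expectation of either product given these variables. Then $G_\emptyset$ is also the conditional expectation of $F$ given the first group of rows, and
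\begin{equation}\label{e:varU}
\E|F-G_\emptyset|^2\lesssim\sum_{U\ne\emptyset}d^{-|U|}\,\E|G_U|^2 .
\end{equation}

\smallskip\noindent\emph{Computing $G_U$.}
At each non-exposed node, first average over the indicators and the noise. The coordinates of a wire vector sum to zero, so additive constants cancel. A node of power one becomes $\sum_s\prod_z\langle z,a_s\rangle$, and a node of power two becomes $\sum_{s,t}\prod_z\langle z,a_s\odot a_t\rangle$. Here $z$ ranges over the vectors in the slots of the node, $\odot$ is the entrywise product, and $\langle\cdot,\cdot\rangle$ is bilinear.

Next average over the rows of the leaves and wires outside $U$.
\begin{itemize}
\item A leaf gives $\mu$ at power one, and $\Ind{s=t}$ at power two.
\item A wire of powers $(1,1)$ gives $2\Var(a)\Ind{s=s'}$.
\item A wire of powers $(2,2)$ vanishes unless $\{s,t\}=\{s',t'\}$. It gives $2\Var(a^2)$ if all four labels agree.
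\item A wire of powers $(1,2,\dots,2)$ expands into monomials of degree $2q+1$ in independent variables. All lower odd moments vanish, so only the powers of a single variable survive. The wire gives $(q+1)\E a^{2q+1}$ if all labels agree, and zero otherwise.
\end{itemize}
In particular $G_\emptyset=c_0\sqrt r\,\bT(y_1,\dots,y_k)$. In general, $G_U$ is the product of the $M_f$ over the exposed nodes and of one factor for each cluster. That factor is a \emph{diagonal sum} $\sum_s\xi_s$, plus possibly an \emph{off-diagonal sum} $\sum_{s\ne t}\xi_{st}$.

\smallskip\noindent\emph{Diagonal sums.}
We claim that $\xi_s$ is centered. If the cluster is the whole network, a root slot supplies an independent centered factor. Otherwise, since the network is connected, some wire in $U$ has $w'$ of its $w$ slots in the cluster, with $0<w'<w$. A cyclic shift of the rows of this wire preserves their law and multiplies $\xi_s$ by $\omega^{w'}\ne1$. This proves the claim. By \eqref{e:rosenthal}, the diagonal sum has squared $L^u$ norm $\lesssim r$.

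\smallskip\noindent\emph{Off-diagonal sums.}
Such a sum occurs only if all nodes of the cluster have power two and all its leaves lie in $U$. The cluster then has at least two nodes, since a single such node would be exposed. In a subdivided network it contains a path node, which has $k-2\ge1$ leaves. In a plain network each of its nodes has at least $k-j\ge j$ leaves. In both cases it contains a node with $d^{\ell_f}\ge r$.

A leaf of this node contributes a factor $a_{is}a_{it}$, so $\xi_{st}$ is centered in each label. The squared $L^u$ norm of the sum is $\lesssim r^2$. The leaves of the node contribute $d^{-\ell_f}\le1/r$ to \eqref{e:varU}. So each cluster costs at most $Cr$ in all.

\smallskip\noindent\emph{Exposed nodes.}
Given the factors, the $M_f$ are independent. Also $\E(|M_f|^2\mid(a_{is}))\le r^{m_f}p^{-1}R_f$, where $R_f$ has bounded moments. Together with the factor $d^{-\ell_f}$ from its leaves, the node costs $\lesssim r^{m_f}d^{k-\ell_f}/n$.

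\smallskip
H\"older's inequality now bounds the term of $U$ in \eqref{e:varU} by $C\Gamma(U)$. If $U$ is non-empty and contains no wire, there is a single cluster. It contains a node of power one, so it has no off-diagonal sum, and the term is $\lesssim r/d$.
\end{proof}

\subsection{The underlying graph}

\begin{lem}\label{l:graph}
Let $j\ge3$, $K\ge1$ and $0<c\le1$. There is a connected simple graph $H$, with $K_0=j\lceil K/j\rceil$ ports of degree $j-1$ and all other degrees $j$, that has the following property.

Let $1\le r\le\Delta^{j/2-c}$. Partition $H$ into $P\ge2$ connected parts, with $b$ edges between different parts. Give each part $S$ a weight $w_S\le\Delta^{j/2-c}$, except that a single port may have weight up to $\Delta^{j-1-c}$. Suppose that $w_S=r$ whenever $|S|\ge2$. Then $\prod_Sw_S\le r\Delta^{b-c}$.
\end{lem}

\begin{proof}
Choose an integer $P_0$ with $j(K_0+1)-c(P_0-K_0-1)\le-c$. Put $b_0=jP_0+1$ and $g=\lceil(b_0+K_0)/h\rceil$, with $h$ as in Appendix~\ref{a:tools}. Take a large $j$-regular expander of girth greater than $g+2$. Delete $K_0/j$ vertices at mutual distance greater than $g+2$, and call the result $H$. Its ports are at mutual distance greater than $g$, and we may assume $|H|>(P_0+2)g$.

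Call a set \emph{small} if it has at most $g$ vertices. By expansion, a set with at most $b_0$ boundary edges is small or has a small complement. A small connected set is a tree with at most one port. So it has at least $j-1$ boundary edges, and at least $j$ if it has no port. In particular $H$ is connected.

\emph{Case $P\ge P_0$.} At most $K_0+1$ parts contain a port or have a small complement, and each of them has weight at most $\Delta^j$. Every other part has $\partial S\ge j$ boundary edges, so $w_S\le\Delta^{\partial S/2-c}$. Since $\sum_S\partial S=2b$, the product is at most $\Delta^{b-c}$.

\emph{Case $P<P_0$ and $b\ge b_0$.} The product is at most $\Delta^{jP_0}\le\Delta^{b-1}$.

\emph{Case $P<P_0$ and $b<b_0$.} Not all parts can be small, so some part $S_0$ has a small complement. This complement is a forest with at most one port in each tree. Root each tree at its port, if it has one. Assign to each part $S\ne S_0$ all its boundary edges, except the edge leading toward the root of its tree. No edge is assigned twice, and each part receives at least $j-1$ edges. Hence $b\ge(j-1)(P-1)$. All weights are at most $\Delta^{j-1-c}$, and $w_{S_0}=r$. The bound follows.
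\end{proof}

\subsection{Proof of Theorem~\ref{t:upper}}

We show that $\Gamma(U)\le rd^{-c'}$ for some $c'>0$ whenever $U$ contains a wire. We remove the terminals, then the paths, and then apply Lemma~\ref{l:graph}.

\smallskip\noindent\emph{Terminals.}
An exposed terminal and its $k-1$ wires contribute $rd/n\le d^{-\eps}$. A non-exposed terminal lies in the cluster of a port, so deleting the terminals and their wires does not decrease the number of clusters. We may therefore delete them, keeping the set of exposed core nodes unchanged. We gain a factor $d^{-\eps}$ if any of their wires lies in $U$. If no other wire lies in $U$, one cluster remains and we are done.

\smallskip\noindent\emph{Paths.}
Suppose the network is subdivided, and consider a path with $t\ge1$ wires in $U$. Between these wires lie $t-1$ pieces. Each is a cluster, of weight $r\le d$, or an exposed path node, of weight $r^{m'}d^2/n\le d^{1-\eps}$. So the $t$ wires and $t-1$ pieces contribute at most $1/d$.

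Suppose both core nodes at the ends of the path are exposed. Then the pieces cover all the path nodes. If some piece is a cluster, the contribution is at most $r/d^2$. If not, it is at most $d^{-1-\eps L}\le r/d^2$. In every case the path contributes at most
\[
r^{-1}(r/d)^{\#\{\text{exposed ends}\}} .
\]
We charge the factors $r/d$ to the exposed ends.

\smallskip\noindent\emph{The core.}
For both kinds of network we are left with a partition of $H$ into connected parts. Each edge whose wire or path meets $U$ contributes $1/\Delta$, and there is at least one such edge. A cluster has weight $r$. By \eqref{e:cond}, an exposed core node that is not a port has weight $r^m\Delta^j/n\le\Delta^{j/2-c}$. An exposed port has weight at most $r^md\Delta^{j-1}/n\le\Delta^{j-1-c}$. If there is only one part, the total is at most $r/\Delta$. Otherwise it is at most $r\Delta^{-c}$, by Lemma~\ref{l:graph}. Since $\Delta\ge d^{\min\{\alpha,1\}}$, this proves the bound on $\Gamma(U)$.

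\smallskip
By Lemma~\ref{l:second}, Algorithm~\ref{alg} has mean squared error $\lesssim d^{-c'}$. This settles the case $\mu=0$. If $\mu\ne0$, we use \eqref{e:telescope} and Jensen's inequality. It remains to note that the average of $T_{o'}$ over $o'$ has mean $\sqrt r\mu^k$ and variance $\lesssim1/d$, because disjoint entries are independent.

The network does not depend on $d$. So the degree is bounded, and there are $d^{O(1)}$ placements. The last sentence of the theorem follows from the first row of the table, which satisfies \eqref{e:cond} for every $\alpha<k/2$. \qed

\section{Lower bound for polynomial estimators: proofs}\label{a:lower}

Fix the entry $o$, and call its elements \emph{roots}. Let $D=d^\delta$, with $\delta<\alpha$ small, and put
\[
x=r^{-1/2}\sum_{s\le r}\prod_{i\in o}(a_{is}-\mu).
\]
We will prove that every polynomial estimator $\widehat T$ of degree $D$ satisfies
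\begin{equation}\label{e:corr}
|\E(\widehat Tx)|\le d^{-c}\|\widehat T\|_2 .
\end{equation}
This implies Theorem~\ref{t:lower}. Indeed, let $v=(1-\mu^2)^k$ and $R=\|\widehat T-T_o\|_2$. We have $\E x=0$ and $\E x^2=\E(T_ox)=v$. Applying \eqref{e:corr} to $\widehat T-\E T_o$ gives $v\le R\sqrt v+d^{-c}(R+1)$.

The exponent of $\ns$ is left-continuous in $\alpha$. So we can choose $\alpha'<\alpha$, with $\alpha'\ne k/2$, such that $n\le\ns(\alpha')d^{-\eps/2}$. Put $\rho=d^{\alpha'}$.

Until Section~\ref{s:symmetric} we assume that $\nu$ is not symmetric. Put $m=1$ if $\mu\ne0$, and $m=2$ otherwise. We distinguish four regimes. Each fixes an integer $j$, and the stated inequalities follow from \eqref{e:nstar}.
\begin{enumerate}[(I)]
\item Here $\alpha'<k/2$ and one of the following holds: $\alpha'\le2/3$; or $m=2$ and $k=3$; or $m=2$, $k=4$ and $q=1$; or $m=2$, $k=4$ and $\alpha'>1$. Take $j=2$. Then $n\le\min\{\rho^md,\rho d^{k/2}\}$.
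\item The remaining cases with $2/3<\alpha'\le1$. Take $j=3$. Then $n\le\min\{\rho^{m+3/2},\rho d^{k/2}\}$. If $m=2$, then either $k\ge5$, or $k=4$ and $\E a^3=0$. We call the last case \emph{exceptional}.
\item The remaining cases with $1<\alpha'<k/2$. Take $j=\lceil2\alpha'\rceil$ if $m=1$, and $j=\min\{\lceil2\alpha'\rceil,\lceil k/2\rceil\}$ if $m=2$. Then $\rho\ge d^{(j-1)/2}$ and $n\le\min\{\rho^md^{j/2},\rho d^{k/2}\}$. (If $j<\lceil2\alpha'\rceil$, use $\rho d^{j/2}\ge d^j\ge d^{k/2}$.)
\item Here $\alpha'>k/2$ and $n\le d^{k-\eps/2}$. Take $j=k$ if $m=1$, and $j=2$ if $m=2$.
\end{enumerate}
If $m=2$, then $k\ge2j-1$ except in the exceptional case.

\subsection{Diagrams and contractions}

Condition on $\ee$. Let $a_1,\dots,a_d$ be independent with law $\nu$; they represent a single component. Let $b(a)$ be $a^m$, centered and normalized to have variance one.

A \emph{hard strand} is an entry $e\in\ee$, with the variable $X_e=\prod_{i\in e}a_i$. A \emph{soft strand} $\phi$ is a set $B(\phi)\subset[d]$ with $1\le|B(\phi)|\le j-1$, together with the functions $h_i=b$ for $i\in B(\phi)$. Its variable is $X_\phi=\prod_{i\in B(\phi)}h_i(a_i)$. In regime (II) we also allow singletons with $h_i=b'$. Here $b'$ is a fixed unit vector of $L^2(\nu)$ in the span of $1,b,b^2$ that is orthogonal to $1$ and $b$, if one exists.

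A \emph{diagram} $\gamma$ is a multiset of $|\gamma|\le D$ strands, viewed as a hypergraph on the vertices it covers. Its \emph{edges} are the soft strands, each copy counted separately, and the distinct hard strands. A hard edge $f$ has a multiplicity $m_f$. A vertex is \emph{private} if it is not a root and lies in exactly one edge. Let $t_f$ be the number of non-private vertices of the edge $f$.

\begin{dfn}
A diagram is a \emph{skeleton} if it satisfies the following conditions.
\begin{enumerate}[(S1)]
\item It is connected and covers all the roots.
\item Soft edges have no private vertex.
\item If $m=2$, hard edges of multiplicity one have no private vertex.
\item Hard edges of multiplicity $m$ have $t_f\ge j$.
\item In regime (II), no non-root vertex lies in exactly two strands, both soft.
\item In the exceptional case, no non-root vertex $i$ lies in exactly two strands, one hard and the other soft with $h_i=b$.
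\end{enumerate}
Let $\Theta$ be the set of skeletons.
\end{dfn}

For a soft strand $\phi$ and diagrams $\zeta,\gamma$, define the joint cumulants
\[
K(\phi,\zeta)=\kappa\big((h_i(a_i))_{i\in B(\phi)},\,(X_f)_{f\in\zeta}\big),\qquad
\tau(\gamma)=\kappa\big((a_i-\mu)_{i\in o},\,(X_f)_{f\in\gamma}\big).
\]
Each $h_i(a_i)$, each $a_i-\mu$, and the variable of each strand is a separate argument.

A \emph{contraction} of $\gamma$ keeps some of its hard strands, partitions all other strands into non-empty \emph{parts}, and replaces each part $\zeta$ by a soft strand $\phi$. Copies of a strand are distinguishable here. The \emph{weight} of the contraction is the product of the $K(\phi,\zeta)$ over the parts. Let $M(\beta,\gamma)$ be the total weight of the contractions of $\gamma$ that produce $\beta$. We record two observations.
\begin{enumerate}[(O1)]
\item If the weight is non-zero, then by (K1) each part is connected and covers $B(\phi)$. Hence distinct strands of $\beta$ through a vertex come from distinct strands of $\gamma$ through that vertex. Also, if $\beta$ is connected then so is $\gamma$.
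\item If a part is a single soft strand $\phi'$, then $K(\phi,\{\phi'\})=\Ind{\phi=\phi'}$, by \eqref{e:cumulant} and orthonormality.
\end{enumerate}

\subsection{Skeleton expansion}

Put $\bm(\gamma)=\big(\tau(\gamma),(M(\beta,\gamma))_{\beta\in\Theta}\big)$. Let $\chi(\gamma)$ be $|\gamma|$ plus the number of hard strands of $\gamma$.

\begin{lem}\label{l:rewrite}
For every diagram $\gamma$, the vector $\bm(\gamma)$ is a linear combination of the vectors $\bm(\gamma')$ with $\gamma'\in\Theta$.
\end{lem}

\begin{proof}
We use induction on $\chi$. Suppose $\gamma\notin\Theta$. We show that $\bm(\gamma)$ is zero, or is a combination of vectors $\bm(\gamma')$ with $\chi(\gamma')<\chi(\gamma)$ and $|\gamma'|\le|\gamma|$. Throughout, we consider a contraction of non-zero weight whose result $\beta$ is a skeleton.

\smallskip\noindent\emph{(S1) fails.}
Then $\bm(\gamma)=0$, by (K1) and (O1).

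\smallskip\noindent\emph{(S2) or (S3) fails.}
Some strand $f$ is the only strand through a non-root vertex $i$, and $X_f$ is centered in $a_i$. By (K2), $\tau(\gamma)=0$. If $f$ is kept, then $\beta$ violates (S3). If $f$ lies in a part replaced by $\phi$, then $i\in B(\phi)$ by (K2), and $\beta$ violates (S2). So $\bm(\gamma)=0$.

\smallskip\noindent\emph{(S4) fails at a hard edge $e$.}
Let $P$ be the set of its private vertices, so that $|P|\ge k-j+1$. If all $m$ copies of $e$ are kept, then $\beta$ violates (S4).

Suppose $m=2$, and a part replaced by $\phi$ contains exactly one copy of $e$. Then $P\subseteq B(\phi)$ by (K2). This is impossible if $k\ge2j-1$. In the exceptional case it forces $|B(\phi)|=2$. At a vertex $i\in P$ the only factors are then $a_i$ and $b(a_i)$. Since $\E[ab(a)]=0$, the weight vanishes by (K3) and (K2).

So all $m$ copies lie in one part, and its soft strand avoids $P$ by (S2). By (K3) and (K2) we may replace these copies by the single variable
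\[
(\E a^m)^{|P|}\prod_{i\in e\setminus P}a_i^m .
\]
The same replacement is valid in $\tau(\gamma)$. As $|e\setminus P|\le j-1$, this variable is a constant plus a linear combination $\sum_\psi c_\psi X_\psi$ of soft variables. The constant contributes nothing to the cumulants. Let $\gamma_\psi$ be $\gamma$ with the copies of $e$ replaced by $\psi$. The contractions just described correspond to the contractions of $\gamma_\psi$, whose results avoid $P$ by (O1). Hence $\bm(\gamma)=\sum_\psi c_\psi\bm(\gamma_\psi)$.

\smallskip\noindent\emph{(S5) fails at a vertex $i$, with soft strands $f,f'$.}
By (O1), $i$ lies in at most two strands of $\beta$, and they are soft. By (S2) and (S5), it lies in none. So $f$ and $f'$ belong to the same part, by (K2). By (K3) and (K2) we may replace them by the average of $X_fX_{f'}$ over $a_i$, both here and in $\tau(\gamma)$.

This average is a multiple of $1$, $b(a_u)$, $b(a_u)^2$ or $b(a_u)b(a_{u'})$ with $u\ne u'$. Each of these is a constant plus a combination of soft variables. We conclude as in the previous case.

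\smallskip\noindent\emph{(S6) fails at a vertex $i$, with hard strand $e$ and soft strand $f$.}
Since $\E[ab(a)]=0$, we have $\tau(\gamma)=0$. For the same reason, or by (K2), the strand $\phi$ that replaces the part of $f$ must contain $i$. By (S2), $i$ lies in a second strand of $\beta$, which by (O1) comes from $e$. So $e$ is not in the part of $f$. Orthonormality then forces the function of $\phi$ at $i$ to be $b$. Thus $\beta$ violates (S5) or (S6), and $\bm(\gamma)=0$.
\end{proof}

\begin{lem}\label{l:solve}
There are numbers $(u_\beta)_{\beta\in\Theta}$ with $|u_\beta|\le(CD)^{C|\beta|}$ such that
\begin{equation}\label{e:system}
\sum_{\beta\in\Theta}u_\beta M(\beta,\gamma)=\tau(\gamma)\qquad\text{for every diagram }\gamma.
\end{equation}
\end{lem}

\begin{proof}
By Lemma~\ref{l:rewrite} it suffices to satisfy \eqref{e:system} for $\gamma\in\Theta$. Consider a contraction of $\gamma$ with non-zero weight. By (O2), a part that is a single soft strand is left unchanged, with weight one. Let $t$ be the number of strands in the other parts. If $t=0$, the result is $\gamma$ and the weight is one.

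Each of the other parts is a single hard strand or has at least two strands. So $\chi$ drops by at least $t/2$. The system is therefore triangular with unit diagonal, and it has a unique solution.

There are at most $D^{2t}$ ways to choose the $t$ strands and partition them. By (O1), there are at most $(CD)^k$ choices of $\phi$ for each part. With (K4), the contractions with a given $t$ have total absolute weight at most $\Lambda^t$, where $\Lambda=(CD)^C\ge3$. Likewise $|\tau(\gamma)|\le\Lambda^{\chi(\gamma)}$. Induction on $\chi$ now gives
\[
|u_\gamma|\le\Lambda^{\chi(\gamma)}+\sum_{t\ge1}\Lambda^t\Lambda^{4\chi(\gamma)-2t}\le\Lambda^{4\chi(\gamma)}.\qedhere
\]
\end{proof}

\subsection{The dual certificate}

We return to the $r$ components, still conditioning on $\ee$. For soft strands $\phi_1,\dots,\phi_\ell$, with functions $h_{li}$, define
\[
\Psi(\phi_1,\dots,\phi_\ell)=\sum_{\pi_1,\dots,\pi_\ell}\ \Big(\prod_{l}(-1)^{|\pi_l|-1}(|\pi_l|-1)!\Big)\ \avg_{s}\ \prod_l\prod_{i\in B(\phi_l)}h_{li}(a_{i,s(l,i)}).
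\]
Here $\pi_l$ ranges over the partitions of $B(\phi_l)$. The average is over assignments of distinct labels to all the blocks of $\pi_1,\dots,\pi_\ell$, and $s(l,i)$ is the label of the block of $\pi_l$ that contains $i$.

Two assignments give orthogonal terms unless they use the same set of labels. So an average with $\ell'$ blocks has second moment at most $1/\binom r{\ell'}\le(kD/r)^{\ell'}$. Since $\ell'\ge\ell$,
\begin{equation}\label{e:Psi}
\|\Psi(\phi_1,\dots,\phi_\ell)\|_2^2\le(CD/r)^\ell .
\end{equation}

Let $\Psi_o$ be defined in the same way from the single tuple $(a_i-\mu)_{i\in o}$. The partition with one block contributes $x/\sqrt r$, and the others have at least two blocks. Hence
\begin{equation}\label{e:xclose}
\|x-\sqrt r\,\Psi_o\|_2\lesssim r^{-1/2}.
\end{equation}

For a diagram $\beta$ with hard strands $\eta$ and soft strands $\phi_1,\dots,\phi_\ell$, put
\[
\psi_\beta=\frac{\He_\eta(Z)}{\beta!\,(\sigma\sqrt r)^{|\eta|}}\,\Psi(\phi_1,\dots,\phi_\ell).
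\]
Here $\He_\eta$ is the monic Hermite polynomial with multi-index $\eta$, and $\beta!$ is the product of the factorials of the multiplicities of all strands. The certificate is
\[
u=\sqrt r\sum_{\beta\in\Theta}u_\beta\psi_\beta .
\]

\begin{lem}\label{l:cert}
Conditionally on $\ee$, we have $\E(\widehat Tu)=\sqrt r\,\E(\widehat T\Psi_o)$ for every polynomial $\widehat T$ of degree at most $D$ in $(Y_e)_{e\in\ee}$. Moreover
\begin{equation}\label{e:unorm}
\E(u^2\mid\ee)\le\sum_{\beta\in\Theta}(CD)^{C|\beta|}\,r^{1-|\beta|}.
\end{equation}
\end{lem}

\begin{proof}
For a polynomial $G$ in the factors and the noise, define the formal power series
\[
\langle G\rangle_t=\frac{\E[G\exp(\sqrt r\sum_{e\in\ee}t_eY_e)]}{\E[\exp(\sqrt r\sum_{e\in\ee}t_eY_e)]}.
\]
The exponential is a product over the components and the noise variables, so these remain independent under $\langle\cdot\rangle_t$. Each component is tilted by $\exp(\sum_et_eX_e)$, and $\langle\He_\eta(Z)\rangle_t=(\sigma\sqrt r\,t)^\eta$.

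Let $K_t(\phi)$ be the joint cumulant of $(h_i(a_i))_{i\in B(\phi)}$ for one tilted component. It vanishes at $t=0$, and its derivatives there are the numbers $K(\phi,\zeta)$. By \eqref{e:cumulant},
\[
\langle\psi_\beta\rangle_t=\frac{t^\eta}{\beta!}\prod_lK_t(\phi_l).
\]
Let $\gamma$ be a diagram with only hard strands. The Leibniz rule gives $\partial^\gamma\langle\psi_\beta\rangle_t|_{t=0}=M(\beta,\gamma)$. Similarly $\partial^\gamma\langle\Psi_o\rangle_t|_{t=0}=\tau(\gamma)$. By \eqref{e:system}, the series $\langle u\rangle_t$ and $\sqrt r\langle\Psi_o\rangle_t$ agree up to degree $D$. Multiplying by their common denominator proves the first claim.

For the second claim, \eqref{e:Psi} gives $\|\psi_\beta\|_2^2\le(CD/r)^{|\beta|}$. The function $\Psi(\phi_1,\dots,\phi_\ell)$ is centered in each row covered by the $\phi_l$, and it does not depend on the other rows. So $\psi_\beta$ and $\psi_{\beta'}$ are orthogonal unless they have the same hard strands and their soft strands cover the same vertices. Each such class contains at most $(CD)^{kN}$ diagrams with $N$ strands. Apply the Cauchy--Schwarz inequality within each class, with weights $2^N(CD)^{kN}$, and then use Lemma~\ref{l:solve}.
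\end{proof}

\subsection{Power counting}

For a diagram $\beta$, define
\[
W(\beta)=\rho^{-|\beta|}\ d^{\#\{\text{non-root vertices}\}}\ (n/d^k)^{\#\{\text{hard edges}\}}.
\]

\begin{lem}\label{l:count}
There is $c>0$, not depending on $D$, such that $\rho W(\beta)\le d^{-c}$ for every skeleton $\beta$.
\end{lem}

\begin{proof}
Let $V$ be the set of non-root vertices that lie in at least two edges. By (S2),
\[
W(\beta)=d^{|V|}\prod_fw_f,\qquad
w_f=\begin{cases}1/\rho& f\text{ soft},\\ n\rho^{-m_f}d^{-t_f}& f\text{ hard}.\end{cases}
\]
A \emph{leg} is an incidence between an edge and one of its non-private vertices. By (S1), each edge has a leg and each root carries a leg. Hence $\sum_ft_f\ge2|V|+k$.

\smallskip\noindent\emph{Regime (III).}
We claim that $w_f\le d^{-t_f/2}$ for every edge.
\begin{itemize}
\item If $f$ is soft, then $t_f\le j-1$ and $\rho\ge d^{(j-1)/2}$.
\item If $m_f<m$, then $t_f=k$ by (S3), and $n\le\rho d^{k/2}$.
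\item If $m_f=m$, then $w_f\le d^{j/2-t_f}$, and $t_f\ge j$ by (S4).
\item If $m_f>m$, then $w_f\le d^{j/2-t_f}/\rho\le d^{1/2-t_f}$.
\end{itemize}
Thus $W\le d^{-k/2}$, which suffices because $\alpha'<k/2$.

\smallskip\noindent\emph{Regime (IV).}
We claim that $w_f\le d^{-c}\rho^{-t_f/k}$. If $f$ is soft, this holds because $t_f\le k-1$. If $m_f=1$, then $t_f=k$ and $w_f\le d^{-\eps/2}/\rho$. If $m_f\ge2$, then $d\le\rho^{2/k}$ gives $w_f\le d^{k-t_f-\eps/2}\rho^{-2}\le d^{-\eps/2}\rho^{-2t_f/k}$. Therefore $W\le d^{-c}(d\rho^{-2/k})^{|V|}\rho^{-1}\le d^{-c}/\rho$.

\smallskip\noindent\emph{Regime (II).}
Give each leg of $f$ the weight $w_f^{1/t_f}$. A soft leg has weight at most $\rho^{-1/2}$. Outside the exceptional case, a hard leg has weight at most $\rho^{1/2}/d$, as we now check. If $m_f=m$, use $n\rho^{-m}\le\rho^{3/2}$ and $t_f\ge3$. If $m_f>m$, use $n\rho^{-m_f}\le\rho^{1/2}$. If $m_f<m$, use $n/\rho\le\rho^{5/2}$ and $t_f=k\ge5$.

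Since $\rho\le d$, every leg has weight at most $\rho^{-1/2}$. By (S5), a vertex of $V$ carries a hard leg and another leg, or at least three soft legs. As $\rho^{3/2}\ge d$, its legs have total weight at most $1/d$ in both cases. The roots then give $W\le\rho^{-k/2}$, which suffices.

In the exceptional case only the legs of hard edges with $m_f=1$ change. They have weight $(n/\rho)^{1/4}/d\le\min\{\rho^{5/8},d^{1/2}\}/d$. All hard legs thus have weight at most $d^{-1/2}\le\rho^{-1/2}$, which handles the roots and the vertices with two hard legs. Suppose a vertex of $V$ has exactly one hard leg, and $m_f=1$. By (S6), it carries two soft legs or a soft singleton. So its legs have total weight at most $\rho^{5/8}/(d\rho)\le1/d$. Again $W\le\rho^{-k/2}$.

\smallskip\noindent\emph{Regime (I).}
Soft edges are singletons, so the hard edges form a connected hypergraph that covers all the vertices. We prune it. At any stage, let $t_f'$ be the number of vertices of $f$ that are roots or lie in another remaining hard edge, and put $\ell_f=t_f-t_f'$. While some edge has $t'_f=1$, remove it, and regard it as attached at that one vertex. The remaining edges stay connected and still cover the roots.

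Each of the $\ell_f$ vertices belongs to $V$, and carries a soft edge or an edge removed earlier. Suppose inductively that the edges removed earlier have effective weight at most $1/\rho$. We absorb into $f$ the factors $d$ of these $\ell_f$ vertices, and one attached weight at each. This gives $f$ the effective weight
\[
w_f'=n\rho^{-m_f-\ell_f}d^{-t_f'} .
\]
If $t'_f=1$, then $m_f+\ell_f\ge m+1$. Indeed, if $m_f=m$ then $\ell_f\ge1$ by (S4), and if $m_f<m$ then $\ell_f=k-1\ge2$ by (S3). Hence $w'_f\le1/\rho$, which continues the induction. Attached weights that are never absorbed are at most one, and we discard them.

When the pruning stops, every remaining edge has $t'_f\ge2$. If $m_f+\ell_f\ge m$, then $w'_f\le d^{1-t'_f}\le d^{-t'_f/2}$. Otherwise $m_f=1$ and $t'_f=k$, so that $w'_f\le d^{-k/2}$. Every vertex of $V$ that has not been absorbed lies in two remaining edges. As in regime (III), we obtain $W\le d^{-k/2}$.
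\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower} for asymmetric laws]
Average \eqref{e:unorm} over $\ee$. Up to relabeling of the non-root vertices, there are at most $(CN)^{kN}$ skeletons with $N$ strands. Each has at most $d^{\#\{\text{non-root vertices}\}}$ copies. Each hard edge of a copy is revealed with probability $p\lesssim n/d^k$. By Lemma~\ref{l:count},
\begin{equation}\label{e:final}
\E u^2\le\sum_{1\le N\le D}(CD)^{CN}(\rho/r)^{N-1}d^{-c}.
\end{equation}
We have $\rho/r=d^{\alpha'-\alpha}$. So for $\delta$ small, the sum is at most a negative power of $d$. Lemma~\ref{l:cert}, \eqref{e:xclose} and the Cauchy--Schwarz inequality give \eqref{e:corr}.
\end{proof}

\subsection{Symmetric laws}\label{s:symmetric}

Now $x=T_o$. Write $a_{is}=\varsigma_{is}|a_{is}|$ with independent uniform signs $\varsigma_{is}$. Condition on $\ee$ and on all the magnitudes. For a diagram $\gamma$ with only hard strands, let $\kappa_\gamma$ be the conditional cumulant of $T_o$ and $(T_e)_{e\in\gamma}$. Put
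\[
u=\sum_{|\gamma|\le D}\frac{\kappa_\gamma\He_\gamma(Z)}{\gamma!\,\sigma^{|\gamma|}} .
\]
Under the formal tilt by $\exp(\sum_et_eY_e)$, both $u$ and $T_o$ have expectation $\sum_\gamma\kappa_\gamma t^\gamma/\gamma!$ up to degree $D$. As in Lemma~\ref{l:cert}, it follows that $\E(\widehat Tu)=\E(\widehat TT_o)$.

Cumulants add over independent components. So $\kappa_\gamma$ equals $r^{-(|\gamma|+1)/2}$ times a sum of $r$ terms. Each term is a monomial in the magnitudes times the cumulant of the sign products $\varsigma_o$ and $(\varsigma_e)_{e\in\gamma}$. Hence $\E\kappa_\gamma^2\le(CD)^{C|\gamma|}r^{1-|\gamma|}$.

If $\gamma$ misses a root, then $\varsigma_o$ is independent of the other sign products. If an edge $e$ has a private vertex, then $\varsigma_e$ is independent of $\varsigma_o$ and of the products of the other edges. In both cases $\kappa_\gamma=0$, by (K1). So only diagrams that cover the roots, and have $t_f=k$ for all edges, contribute.

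For these diagrams $w_f\le n/(\rho d^k)$. This is at most $d^{-k/2}$ if $\alpha'<k/2$, and at most $d^{-\eps/2}/\rho$ if $\alpha'>k/2$. The counts in regimes (III) and (IV) give $\rho W\le d^{-c}$. Since the Hermite polynomials are orthogonal, \eqref{e:final} holds again. This proves \eqref{e:corr} and completes the proof of Theorem~\ref{t:lower}. \qed

\end{document}
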